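\documentclass{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pre}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{The Exact Complexity of\\ Presburger Definability for Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter{Introduction}

A set of integer vectors definable in Presburger arithmetic is recognized by a finite automaton in every base. The converse fails, as the powers of two show. This raises two problems. The \emph{definability problem} asks whether the set represented by an automaton is Presburger-definable. The \emph{synthesis problem} asks for a defining formula when there is one.

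Definability was shown decidable by Honkala \cite{Hon} in dimension one and by Muchnik \cite{Muc} in general. Leroux \cite{Ler05,Ler06} solved both problems in polynomial time for deterministic automata reading the least significant digit first. In his theorem the base and the dimension belong to the input, and coordinates are read one at a time, so the alphabet does not grow with the dimension. Quasi-linear decision procedures were later found in dimension one, for both orders of digits \cite{MS,Mar,BMMR}. In arbitrary dimension we know of no published improvement on Leroux's bounds. For nondeterministic automata they give exponential time and formulas of exponential size. By comparison, the related problem of monadic decomposability is known to be $\NL$-complete for deterministic automata and $\PSPACE$-complete for nondeterministic ones \cite{BHLLN,BGLZ}.

In this paper we prove that definability is \emph{$\NL$-complete} in the full setting of Leroux's theorem, and \emph{$\PSPACE$-complete} for nondeterministic automata. We also show that synthesis needs no determinization. From a deterministic automaton, or even an unambiguous one, we compute an \emph{existential} formula in \emph{logarithmic space}; the formulas of \cite{Ler06} alternate quantifiers. From an arbitrary nondeterministic automaton we compute a formula in \emph{polynomial time}, and we prove that existential formulas of polynomial size need not exist in this case. Each computed formula defines the represented set whenever that set is definable. Theorem~\ref{thm:main} collects these results. The exact complexity of definability for unambiguous automata is left open.

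Several ideas come from \cite[Chapters 7, 13 and 14]{Ler06}: the reduction to cyclic sets and their normal form, the affine space and the lattice of periods attached to a component, and the extraction of boundary hyperplanes from symmetric differences of states. We prove the versions that we need. Leroux's algorithm removes components in successive rounds and computes normal forms of lattices. We replace it by four conditions on each component, all of which reduce to reachability questions. The synthesis combines the bounds given by these conditions with a decomposition due to Frank and Tardos \cite{FT} and with the short formulas of Fischer and Rabin \cite{FR}.

\chapter{Notations}

\section{Vectors and Words}

\emph{Definable} means first-order definable in $(\Z,+,<,0,1)$. A \emph{form} is a linear form $\alpha$ with integer coefficients, and $\|\alpha\|_1$ is the sum of their absolute values. The $i$-th coordinate of a vector $x$ is $x[i]$. Symmetric difference is written $\triangle$.

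Fix a base $r\geq2$ and a dimension $m\geq1$. A \emph{letter} is an element of $\Sigma=\{0,\dots,r-1\}^m$. For a word $u=d_0\cdots d_{k-1}$ over $\Sigma$ and $x\in\Q^m$, put
\[
|u|=k,\qquad [u]=\sum_{i<k}r^id_i,\qquad \gamma_u(x)=r^kx+[u].
\]
Then $\gamma_{uz}=\gamma_u\circ\gamma_z$. For nonempty $u$, the unique fixed point of $\gamma_u$ is $\xi(u)=[u]/(1-r^{|u|})$. It lies in the cube $[-1,0]^m$, and every $\gamma_z^{-1}$ maps this cube into itself.

For $x\in\Z^m$, let $\pre{x}{k}$ be the word of length $k$ whose value is congruent to $x$ modulo $r^k$. Thus $x=\gamma_{\pre{x}{k}}(\lfloor x/r^k\rfloor)$. For large $k$, the vector $\lfloor x/r^k\rfloor$ is a constant $\sigma\in\{0,-1\}^m$, the \emph{sign} of $x$. From then on $\pre{x}{k}$ grows by copies of the \emph{sign letter} $s_\sigma=(1-r)\sigma$. Note that $\xi(s_\sigma)=\sigma$.

\section{Automata and Residuals}

The \emph{encodings} of $x$ are the strings $u\Diamond s_\sigma$ with $x=\gamma_u(\sigma)$, where $\Diamond$ is a separator and each letter is spelled as $m$ digits. An automaton over $\{0,\dots,r-1,\Diamond\}$ \emph{represents} $X\subseteq\Z^m$ if it accepts exactly the encodings of the elements of $X$. Every input automaton is assumed to represent a set. The deterministic ones are the finite digit vector automata of \cite[Chapter 3]{Ler06}. An automaton is \emph{unambiguous} if no string has two accepting runs. The \emph{size} $N$ of an automaton is $r+m$ plus its number of states.

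The \emph{residual} of $X$ by $u\in\Sigma^*$ is $X\cdot u=\{y\in\Z^m;\ \gamma_u(y)\in X\}$. Since $(X\cdot u)\cdot z=X\cdot uz$, the residuals form a graph labelled by $\Sigma$. A \emph{component} is a strongly connected component of this graph. A \emph{loop} at $q$ is a nonempty word $e$ with $q\cdot e=q$, and $q$ is \emph{cyclic} if it has a loop.

Throughout, $n$ is an upper bound on the number of residuals of $X$, and $\rho\geq1$ is an upper bound on the dimension of the $\Q$-span of their indicator functions. We can always take $n=\rho=2^N$, and $n=N$ for a deterministic automaton. For an unambiguous automaton we can take $\rho=N$. Indeed, $1_{X\cdot u}(y)$ is then the number of states reached by $u$ that accept the shortest encoding of $y$.

\section{Logarithmic Space}\label{sec:nl}

We use the Immerman--Szelepcs\'enyi theorem \cite{Imm,Sze} in the following form. Consider predicates whose arguments have $O(\log N)$ bits. Those in $\NL$ are closed under boolean operations, under quantification of arguments, and under reachability in a graph whose edge relation is such a predicate. These operations can be nested any fixed number of times. In particular they allow counting, minimizing and summing, as long as the values are polynomially bounded.

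\part{Geometry}

\chapter{Affine Spaces}

This chapter shows how to read small equations of an affine space from a graph that recognizes it. We fix an affine subspace $B$ of $\Q^m$ such that $B_\Z=B\cap\Z^m$ is nonempty. Its direction is $V$, and $\Lambda=V\cap\Z^m$. A coordinate is \emph{active} if it does not vanish identically on $V$.

\section{Words following an affine space}

A word $u$ \emph{follows} $B$ if $\gamma_u^{-1}(B)$ contains an integer vector, that is, if $u=\pre{x}{|u|}$ for some $x\in B_\Z$. The space $\gamma_u^{-1}(B)$ has direction $V$. For $|u|=|u'|$ we have
\begin{equation}\label{eq:same}
\gamma_u^{-1}(B)=\gamma_{u'}^{-1}(B)\iff [u']-[u]\in V.
\end{equation}
Let $x\in B_\Z$, let $a\geq1$ be an integer and let $\eta\in V$. Every point of $V$ is within a bounded distance of $a\Lambda$. Hence there are $x_k\in x+a\Lambda$ with $x_k/r^k\to\eta$. We call $(x_k)$ a sequence of \emph{slope} $\eta$. Its inactive coordinates are constant.

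\begin{lemma}[Room lemma]\label{lem:room}
Let $u$ follow $B$ and let $S\subseteq\Lambda$ be finite. Then $u$ has an extension $u_0$ such that, for each $v\in S\cup\{0\}$, the vector $[u_0]+v$ is the value of a word $u_v$ of length $|u_0|$ that follows $B$.
\end{lemma}
\begin{proof}
Write $u=\pre{x}{|u|}$ with $x\in B_\Z$. Choose $\eta\in V$ with no active coordinate in $\Z$, and a sequence $(x_k)$ of slope $\eta$ in $x+r^{|u|}\Lambda$. Each active coordinate of $[\pre{x_k}{k}]/r^k$ converges to a point of $(0,1)$. By \eqref{eq:same}, the word $u_0=\pre{x_k}{k}$ is suitable for large $k$.
\end{proof}

We give $B_\Z$ the topology generated by the classes $x+r^k\Lambda$. These classes are the sets $B\cap\gamma_u(\Z^m)$ with $u$ following $B$. So $D\subseteq B_\Z$ is \emph{dense} if $D\cdot u\neq\emptyset$ for every $u$ following $B$. We call $D$ \emph{negligible} if it is nowhere dense: every word following $B$ has an extension $u$ following $B$ with $D\cdot u=\emptyset$.

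Negligible sets are closed under subsets, finite unions and translation by $\Lambda$. If $D$ is negligible and $u$ follows $B$, then $D\cdot u$ is negligible in $\gamma_u^{-1}(B)$. The integer points of a proper affine subspace of $B$ form a closed set with empty interior, hence a negligible set.

\section{Trackers}

Let $\Sigma^*$ act on the right on a finite set, let $t$ be an element of this set and let $G$ be a subset. Put
\[
\Delta(t,G)=\{[u']-[u];\ |u|=|u'|,\ t\cdot u=t\cdot u'\in G\}.
\]

\begin{definition}
The pair $(t,G)$ \emph{tracks} $B$ if $t\cdot u\in G$ exactly when $u$ follows $B$, and if for these words $\gamma_u^{-1}(B)$ depends only on $t\cdot u$.
\end{definition}

Let $I$ be the set of positions of the first nonzero coordinates of vectors of $V$. The projection $\pi:V\to\Q^I$ is bijective. For $i\in I$, let $v_i\in V$ be the preimage of the $i$-th unit vector. For $j\notin I$, let $\alpha_j$ be the least positive integer multiple of
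\begin{equation}\label{eq:alpha}
x\mapsto x[j]-\sum_{i\in I}v_i[j]\,x[i]
\end{equation}
that has integer coefficients. These coefficients have gcd $1$, and $V=\bigcap_j\ker\alpha_j$.

\begin{proposition}\label{prop:tracker}
Assume that $(t,G)$ tracks $B$. Then $\Delta(t,G)\subseteq V$, and each nonzero vector of $V$ has a nonzero multiple in $\Delta(t,G)$. Moreover $[\Z^I:\pi(\Lambda)]\leq|G|$, and $\|\alpha_j\|_1\leq|G|+1$ for all $j\notin I$.
\end{proposition}
\begin{proof}
The inclusion follows from \eqref{eq:same}. For nonzero $v\in\Lambda$, apply the room lemma to $\{0,v,\dots,|G|v\}$. Two of the resulting words lead to the same element of $G$, which gives the required multiple.

Let $\eta\in V$ have no active coordinate in $\Z$, and let $(x_k)$ be a sequence of slope $\eta$ in $B_\Z$. For large $k$, the vector $\lfloor x_k/r^k\rfloor$ is a constant $z(\eta)$ that agrees with $\lfloor\eta\rfloor$ on the active coordinates. We have $\gamma_{\pre{x_k}{k}}^{-1}(B)=z(\eta)+V$. So the vectors $z(\eta)$ fall into at most $|G|$ classes modulo $\Lambda$. Their projections cover $\Z^I$, and the bound on the index follows.

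If $j$ is inactive then $\|\alpha_j\|_1=1$. Otherwise the support $J$ of $\alpha_j$ consists of active coordinates, and $V$ projects onto the kernel of $\alpha_j$ in $\Q^J$. On the rational points of $(0,1)^J$, the form $\alpha_j$ takes $\|\alpha_j\|_1-1$ integer values. For such a value $c=\alpha_j(\theta)$, choose $y\in\Z^J$ with $\alpha_j(y)=-c$. Lift $y+\theta$ to $\eta\in V$, and perturb $\eta$ in $V$ so that no active coordinate is an integer. Then $\alpha_j(z(\eta))=-c$. Since $\alpha_j$ vanishes on $\Lambda$, we get $\|\alpha_j\|_1-1\leq|G|$.
\end{proof}

\section{Computing equations}\label{sec:eq}

For any pair $(t,G)$ and any integer $h$, the procedure $\Eq(t,G,h)$ runs as follows.
\begin{enumerate}
\item Let $I$ be the set of positions of the first nonzero coordinates of vectors of $\Delta(t,G)$.
\item For $i\in I$ and $j\notin I$, find the first pair $(a,b)$ with $|a|\leq h$ and $1\leq b\leq h$ such that some $\delta\in\Delta(t,G)$ vanishes on $I\setminus\{i\}$ and satisfies $\delta[i]\neq0$ and $b\delta[j]=a\delta[i]$. Put $v_i[j]=a/b$. On $I$, let $v_i$ be the $i$-th unit vector.
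\item For $j\notin I$, obtain $\alpha_j$ from \eqref{eq:alpha} by trying the multipliers $1,\dots,h$.
\end{enumerate}
The procedure fails if a search fails or if some $\|\alpha_j\|_1$ exceeds $h$. Otherwise it returns a vector space, with its basis $(v_i)$ and its equations $(\alpha_j)$. By Proposition~\ref{prop:tracker}, if $(t,G)$ tracks $B$ and $h>|G|$, it returns the direction of $B$.

\chapter{Cyclic Sets}

Residuals of definable sets are definable. Conversely $X=\bigcup_{|u|=n}\gamma_u(X\cdot u)$, and every path of length $n$ visits a cyclic residual. Therefore \emph{a set is definable if and only if all its cyclic residuals are definable}. In this chapter $X$ is cyclic, $w$ is a loop at $X$, and $\xi=\xi(w)$.

\section{Live components}

For $x\in\Z^m$, the sequence $X\cdot\pre{x}{k}$ eventually runs around a cycle labelled by a power of a sign letter. Let $\lambda(x)$ be the eventual value of $X\cdot\pre{x}{k!}$. A vector $x$ of sign $\sigma$ belongs to $X$ if and only if $\sigma\in\lambda(x)$.

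A direct search for such cycles would store a sign letter, which takes $m$ bits. We use a condition that reads this letter only once.

\begin{definition}
A component $T$ is \emph{live} if there are $q\in T$, a sign $\sigma$ and a word $z$ such that $q\cdot z$ and $q\cdot s_\sigma z$ belong to $T$ and have a common loop.
\end{definition}

The component of any $\lambda(x)$ is live: take $z$ empty and a power of $s_\sigma$ as the loop. We now fix a live component $T$. We write $G$ for the set of residuals of $X$ from which $T$ is reachable.

\begin{lemma}\label{lem:Aq}
Let $V$ be a vector space containing $\Delta(X,G)$, and let $A=\xi+V$.
\begin{enumerate}
\item[(a)] For $q=X\cdot u\in G$, the space $A_q=\gamma_u^{-1}(A)$ depends only on $q$. It contains $\xi(e)$ for each loop $e$ at $q$.
\item[(b)] If $y\in\Z^m$ and $q\cdot\pre{y}{k}\in G$ for all $k$, then $y\in A_q$.
\item[(c)] Each $A_q$ contains an integer vector.
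\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $e$ is a loop at $q$. The words $w^{|e|}u$ and $ue^{|w|}$ have equal lengths and lead to $q$, so their values differ by a vector of $V$. As $\gamma_w(A)=A$, the space $\gamma_u^{-1}(A)$ is invariant under $\gamma_e^{|w|}$. This map has a unique fixed point modulo $V$, so $\gamma_u^{-1}(A)=\xi(e)+V$. For a general $q\in G$, append a fixed path from $q$ to $T$.

(b) Let $\sigma$ be the sign of $y$. For large $k$, some power of $s_\sigma$ is a loop at $q'=q\cdot\pre{y}{k}$. Then $\sigma\in A_{q'}$, and so $y\in A_q$.

(c) Let $q,\sigma,z$ witness that $T$ is live. By (a) we have $A_{q\cdot z}=A_{q\cdot s_\sigma z}$. Hence $A_q=\gamma_{s_\sigma}^{-1}(A_q)$, and $\sigma\in A_q$. Every $q'\in G$ reaches $q$ by some word $u$, and then $\gamma_u(\sigma)\in A_{q'}$.
\end{proof}

\section{Pairs of residuals}\label{sec:pairs}

Assume in this section that $(X,G)$ tracks $A=\xi+V$, and let $\Lambda=V\cap\Z^m$. Lemma~\ref{lem:Aq} applies. Define
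\[
\PP=\{(q,q')\in G^2;\ A_q=A_{q'}\},\qquad D(q,q')=(q\triangle q')\cap A_q .
\]
Let $\PP^+$ be the set of $t\in\PP$ with $D(t)\neq\emptyset$. Write $q\approx q'$ if $(q,q')\in\PP$ and $D(q,q')$ is negligible in $A_q$.

Words act on pairs componentwise. Let $t=(q,q')\in\PP$. If $z$ follows $A_q$, then $t\cdot z\in\PP$ and $D(t\cdot z)=D(t)\cdot z$. Otherwise $t\cdot z\notin\PP$ and $D(t)\cdot z=\emptyset$.

For $v\in\Lambda$, put $Y_v=\{x\in A_\Z;\ 1_X(x)\neq1_X(x+v)\}$. Let $M$ be the set of $v\in\Lambda$ for which $Y_v$ is negligible. It is a group, because $Y_{-v}=Y_v+v$ and $Y_{v+v'}\subseteq Y_v\cup(Y_{v'}-v)$. A \emph{$v$-pair} is a pair of words $(u,u')$ of equal length, following $A$, with $[u']-[u]=v$.

\begin{lemma}\label{lem:M}
A vector $v\in\Lambda$ is in $M$ if and only if $X\cdot u\approx X\cdot u'$ for every $v$-pair $(u,u')$.
\end{lemma}
\begin{proof}
For a $v$-pair we have $\gamma_{u'}=\gamma_u+v$, so $D(X\cdot u,X\cdot u')=Y_v\cdot u$. This gives the direct implication. For the converse, the room lemma extends any word following $A$ to the first word $u$ of a $v$-pair. As $Y_v\cdot u$ is negligible, a further extension following $A$ has an empty residual of $Y_v$.
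\end{proof}

\section{Components of a definable set}

In the rest of this chapter $X$ is definable. We first recall Leroux's normal form.

\begin{lemma}\label{lem:normal}
There are a finite set $F$ of forms containing the coordinate forms, an integer $p\geq1$ coprime to $r$, and a function $f$ that depends on its first argument only modulo $p$, such that
\[
1_X(x)=f(x,\sgn(x-\xi)).
\]
Here $\sgn(\eta)\in\{-,0,+\}^F$ lists the signs of the numbers $\beta(\eta)$ for $\beta\in F$.
\end{lemma}
\begin{proof}
By quantifier elimination, $X$ is a boolean combination of inequalities $\beta(x)\geq c$ and of congruences modulo some $p_0$. As $X=X\cdot w^k$, we may replace $x$ by $\gamma_{w^k}(x)=\xi+r^{k|w|}(x-\xi)$. The numbers $\beta(x-\xi)$ have a common denominator. So for large $k$ each inequality depends only on the sign of $\beta(x-\xi)$. Each congruence then depends only on $x$ modulo the largest divisor $p$ of $p_0$ coprime to $r$.
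\end{proof}

Put $o_u=\gamma_u^{-1}(\xi)$, a point of $[-1,0]^m$. Since $\gamma_u(y)-\xi=r^{|u|}(y-o_u)$, we have
\begin{equation}\label{eq:res}
1_{X\cdot u}(y)=f(\gamma_u(y),\sgn(y-o_u)).
\end{equation}

\begin{proposition}\label{prop:tracks}
The pair $(X,G)$ tracks an affine space $A=\xi+V$. Each element of $T$ is reached from $X$ by a word $u$ that is \emph{generic}, meaning that $\beta(o_u)\notin\Z$ for every $\beta\in F$ that does not vanish on $V$.
\end{proposition}
\begin{proof}
Let $F_u=\{\beta\in F;\ \beta(o_u)\in\Z\}$. From $o_u=\gamma_z(o_{uz})$ we get $F_{uz}\subseteq F_u$. Call a word $u$ leading into $T$ \emph{stable} if $F_{uz}=F_u$ whenever $X\cdot uz\in T$. Every word leading into $T$ has stable extensions leading to any prescribed element of $T$.

Let $q,\sigma,z_0$ witness that $T$ is live. Choose a stable $u$ with $X\cdot u=q$. Put $V=\bigcap_{\beta\in F_u}\ker\beta$ and $A=\xi+V$. All extensions of $u$ leading into $T$ are generic.

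We first show that $\sigma+V$ contains $o_u$ and the fixed points of all loops at $q$. Let $e$ be a loop at some $q\cdot z\in T$, and let $\beta\in F_u$. The numbers
\[
\beta(o_{uze^k})=\beta(\xi(e))+r^{-k|e|}\beta(o_{uz}-\xi(e))
\]
form a convergent sequence of integers. Hence $\beta(o_{uz}-\xi(e))=0$, and so $o_{uz}\in\xi(e)+V$. Applying this to $z_0$ and $s_\sigma z_0$ with their common loop gives $o_u-o_{us_\sigma}\in V$. This difference equals $(1-1/r)(o_u-\sigma)$, and the claim follows. In particular $A=\gamma_u(\sigma+V)$ contains the integer vector $\bar x=\gamma_u(\sigma)$.

Next we show that every word following $A$ leads into $G$. Write such a word as $\pre{x}{l}$ with $x\in A_\Z$. By the Chinese remainder theorem, $x+r^l\Lambda$ and $\bar x+p\Lambda$ intersect in a coset of $pr^l\Lambda$. Take a sequence $(x_k)$ of slope $\sigma-o_u$ in this coset, and put $u_k=\pre{x_k}{k}$.

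If $i$ is active, its coordinate form is not in $F_u$, so $-1<o_u[i]<0$. If $i$ is inactive, then $x_k[i]=\bar x[i]$, and $\bar x$ has sign $\sigma$. In both cases $\lfloor x_k[i]/r^k\rfloor=\sigma[i]$ for large $k$. Thus $x_k=\gamma_{u_k}(\sigma)$, and
\[
o_{u_k}=\sigma+(\xi-x_k)/r^k
\]
tends to $o_u$ inside $\sigma+V$. As $u$ is generic, for large $k$ we have $\sgn(y-o_{u_k})=\sgn(y-o_u)$ for all $y\in\Z^m$. Choose such a $k\geq l$ with $r^k\equiv r^{|u|}\pmod p$. Then
\[
\gamma_{u_k}(y)=x_k+r^k(y-\sigma)\equiv\bar x+r^{|u|}(y-\sigma)=\gamma_u(y)\pmod p .
\]
By \eqref{eq:res} we have $X\cdot u_k=q$. Since $u_k$ extends $\pre{x}{l}$, the latter leads into $G$.

Now let $C$ be the affine hull of the points $\xi(e)$, where $e$ ranges over the loops at $q$. We know that $C\subseteq\sigma+V$. If $z$ follows $\sigma+V$, then $uz$ follows $A$, so $q\cdot z$ lies in $G$ and hence in $T$. Let $v\in\Lambda$ be nonzero. The room lemma and the pigeonhole principle give two such words, of equal length, that lead from $q$ to the same residual and whose values differ by a nonzero multiple of $v$. Complete both to loops at $q$ by the same word. The fixed points of these loops also differ by a nonzero multiple of $v$. Hence $C=\sigma+V$.

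The space $C$ does not depend on $u$. So it contains $o_{u'}$ for every stable $u'$ leading to $q$. An arbitrary $u'$ leading to $q$ has a stable extension $u'e$ with $e$ a loop at $q$, and then $o_{u'}\in\gamma_e(C)=C$. Thus words of equal length leading to $q$ have values that differ by a vector of $V$. Appending paths to $q$ gives $\Delta(X,G)\subseteq V$. By Lemma~\ref{lem:Aq}, every word $u'$ leading into $G$ follows $A$, and $\gamma_{u'}^{-1}(A)$ depends only on $X\cdot u'$.
\end{proof}

\section{Periods}

We keep the space $A$ of Proposition~\ref{prop:tracks} and the notations of Section~\ref{sec:pairs}. The forms of $F$ that do not vanish on $V$ cut $V$ into open cones, called \emph{chambers}. The map $\sgn$ is constant on each chamber $\kappa$. For $x\in A_\Z$, for $u$ following $A$, and for an integer point $y$ of $\gamma_u^{-1}(A)$, put
\[
g(x,\kappa)=f(x,\sgn\kappa),\qquad g_u(y,\kappa)=g(\gamma_u(y),\kappa).
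\]
Both functions are $p\Lambda$-periodic. By \eqref{eq:res}, $1_{X\cdot u}(y)=g_u(y,\kappa)$ whenever $y-o_u\in\kappa$.

\begin{lemma}\label{lem:dichotomy}
Let $u_1,\dots,u_l$ follow $A$, with the same space $B=\gamma_{u_i}^{-1}(A)$, and let $c_1,\dots,c_l\in\Q$. The support of $\sum_ic_i1_{X\cdot u_i}$ in $B_\Z$ is negligible if $\sum_ic_ig_{u_i}=0$, and dense otherwise.
\end{lemma}
\begin{proof}
For $y\in B_\Z$, the vectors $y-o_{u_i}$ lie in one chamber unless, for some $\beta\in F$ not vanishing on $V$, the integer $\beta(y)$ lies in the closed interval spanned by the numbers $\beta(o_{u_i})$. These exceptions lie on finitely many hyperplanes of $B$. This proves the first assertion.

Suppose that $\sum_ic_ig_{u_i}(y,\kappa)\neq0$. Any class of $B_\Z$ modulo $r^k\Lambda$ contains some $y'\in y+p\Lambda$. Add to $y'$ a large multiple of a vector of $\kappa\cap pr^k\Lambda$. Then all the vectors $y'-o_{u_i}$ lie in $\kappa$, so $y'$ is in the support.
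\end{proof}

\begin{proposition}\label{prop:periods}
The group $\Lambda/M$ has at most $n$ elements, and its exponent divides $\lcm(1,\dots,2\rho)$.
\end{proposition}
\begin{proof}
Let $(u,u')$ be a $v$-pair. Then $g_{u'}(y,\kappa)=g(\gamma_u(y)+v,\kappa)$, and the points $\gamma_u(y)$ meet every class of $A_\Z$ modulo $p\Lambda$. By Lemma~\ref{lem:dichotomy}, $X\cdot u\approx X\cdot u'$ holds exactly when $v$ is a period of $g$. There is a $v$-pair for every $v\in\Lambda$, so Lemma~\ref{lem:M} shows that $M$ is the group of periods of $g$. In particular $p\Lambda\subseteq M$.

Apply the room lemma to a set of representatives of $\Lambda/M$. The residuals $X\cdot u_v$ are pairwise unrelated by $\approx$, so there are at most $n$ of them.

By Lemma~\ref{lem:dichotomy}, a linear relation between their indicator functions also holds between the corresponding translates of $g$. Thus $\Lambda/M$ acts faithfully on a $\Q$-vector space of dimension at most $\rho$, the span of these translates. An element of prime power order $k$ has a primitive $k$-th root of unity as an eigenvalue. This root has degree at least $k/2$ over $\Q$, so $k\leq2\rho$.
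\end{proof}

\section{Separating hyperplanes}

A form $\alpha$ \emph{separates} $(q,q')$ if $\alpha([u']-[u])>0$ for all words $u,u'$ of equal length with $X\cdot u=q$ and $X\cdot u'=q'$.

\begin{proposition}\label{prop:separation}
Let $q,q'\in T$ satisfy $q\approx q'$ and $(q,q')\in\PP^+$. There are $t\in\PP^+$ and an equation $\alpha$ returned by $\Eq(t,\PP^+,n^2+1)$ such that $\alpha$ or $-\alpha$ separates $(q,q')$.
\end{proposition}
\begin{proof}
In the graph induced on $\PP^+$, choose $t=(q\cdot z,q'\cdot z)$ in a strongly connected component with no outgoing edge. Both entries of $t$ are in $T$, they are related by $\approx$, and a form separating $t$ separates $(q,q')$. So we may assume that $t=(q,q')$. Put $B=A_q$ and $D=D(t)$.

The set $D$ is definable and nonempty. Its nonempty residuals form a single component, which contains the whole run of any element of $D$. Thus $D$ is cyclic and this component is live. Proposition~\ref{prop:tracks}, applied to $D$, shows that $(t,\PP^+)$ tracks an affine space $C$. Let $W$ be its direction. Lemma~\ref{lem:Aq}(b), applied to $D$ and then to $X$, gives $D\subseteq C_\Z\subseteq B$. Since $D$ is dense in $C$ and negligible in $B$, we have $W\subsetneq V$. The procedure returns $W$, so one of its equations $\alpha$ does not vanish on $V$.

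We now identify $W$. By Lemma~\ref{lem:dichotomy}, all words $u$ leading to $q$ or $q'$ give the same function $g_u$, which we denote by $\bar g$. Choose generic words $u_0$ and $u_0'$ leading to $q$ and $q'$, and fix $y\in D$. The vectors $y-o_{u_0}$ and $y-o_{u_0'}$ lie in chambers on which $\bar g(y,\cdot)$ differs. Join these chambers by a segment that crosses one hyperplane at a time. We obtain adjacent chambers $\kappa,\kappa'$ and a form $\beta\in F\cup(-F)$, positive on $\kappa$ and negative on $\kappa'$, such that
\begin{equation}\label{eq:jump}
\bar g(y,\kappa)\neq\bar g(y,\kappa'),\qquad \beta(y-o_{u_0})>0>\beta(y-o_{u_0'}).
\end{equation}
Let $H=V\cap\ker\beta$. Let $\Phi$ be the common facet of $\kappa$ and $\kappa'$, taken open in $H$; it is $\{0\}$ if $H=\{0\}$.

Let $y_1\in y+(H\cap\Z^m)$ and $\eta\in\Phi\cap p\Lambda$, and let $u$ lead to $q$ or $q'$. For all large integers $a$, equation \eqref{eq:res} gives
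\begin{equation}\label{eq:cases}
1_{X\cdot u}(y_1+a\eta)=
\begin{cases}
\bar g(y_1,\kappa)&\text{if }\beta(y-o_u)>0,\\
f(\gamma_u(y_1),\sgn\Phi)&\text{if }\beta(y-o_u)=0,\\
\bar g(y_1,\kappa')&\text{if }\beta(y-o_u)<0.
\end{cases}
\end{equation}
Taking $u_0$ and $u_0'$ for $u$, we get for large $a$
\begin{equation}\label{eq:sides}
1_q(y_1+a\eta)=\bar g(y_1,\kappa),\qquad 1_{q'}(y_1+a\eta)=\bar g(y_1,\kappa').
\end{equation}
Hence $y+a\eta\in D$ for large $a$, and so $\eta\in W$. These vectors $\eta$ span $H$. Therefore $W=H$, and on $V$ the form $\alpha$ is a nonzero multiple of $\beta$.

Finally let $u,u'$ be words of equal length $k$ leading to $q,q'$. Comparing \eqref{eq:jump}, \eqref{eq:cases} and \eqref{eq:sides} at $y_1=y$ gives
\[
\beta(y-o_u)\geq0\geq\beta(y-o_{u'}).
\]
Suppose that both numbers are zero. As $y_1$ varies, $\gamma_u(y_1)$ then stays in $\xi+H$ and takes every residue modulo $p$ of an integer point of $\xi+H$. By \eqref{eq:cases} and \eqref{eq:sides}, we have $f(x,\sgn\Phi)=g(x,\kappa)$ for all integer points $x$ of $\xi+H$. The same argument for $u'$ gives $f(x,\sgn\Phi)=g(x,\kappa')$. At $x=\gamma_u(y)$ this contradicts \eqref{eq:jump}.

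So $\beta(o_{u'}-o_u)>0$. As $o_{u'}-o_u=([u]-[u'])/r^k$ lies in $V$, the number $\alpha([u']-[u])$ is nonzero and its sign does not depend on $(u,u')$.
\end{proof}

\part{Algorithms}

\chapter{Deciding Definability}

We turn the properties established so far into a criterion, and then check this criterion in $\NL$.

\section{The criterion}

Let $X$ be cyclic, not necessarily definable, and put $h=n^2+1$. Let $T$ be a live component, with $G$ and $\xi$ as before. For $q\in G$, the set $\Sigma_q=\{d\in\Sigma;\ q\cdot d\in G\}$ is nonempty. For $1\leq j\leq m$ define
\[
b_j=\min_{q\in G,\ d\in\Sigma_q}\bigl|\{d'[j];\ d'\in\Sigma_q,\ d'[i]=d[i]\text{ for all }i<j\}\bigr|.
\]
The first two conditions on $T$ are as follows.
\begin{itemize}
\item[(C1)] $\Eq(X,G,h)$ returns a space $V$, with basis $(v_i)_{i\in I}$, and $\Delta(X,G)\subseteq V$.
\item[(C2)] $b_1\cdots b_m=r^{|I|}$.
\end{itemize}

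\begin{lemma}\label{lem:C12}
Conditions (C1) and (C2) hold if and only if $(X,G)$ tracks an affine space through $\xi$. This space is then $A=\xi+V$.
\end{lemma}
\begin{proof}
The letters following an affine space of direction $V$ with an integer point form a coset of the image of $\Lambda$ in $(\Z/r\Z)^m$. This image has $r^{\dim V}$ elements.

Assume (C1) and (C2). By Lemma~\ref{lem:Aq}(c), each letter of $\Sigma_q$ follows $A_q$. As $|\Sigma_q|\geq b_1\cdots b_m=r^{\dim V}$, these are all the letters following $A_q$. Induction on the length of words shows that $(X,G)$ tracks $A$.

Conversely, tracking implies (C1) by Section~\ref{sec:eq}. All the sets $\Sigma_q$ are then cosets of one subgroup. So the cardinality in the definition of $b_j$ does not depend on $q$ or $d$, and $b_1\cdots b_m$ is the order of this subgroup.
\end{proof}

Under (C1) and (C2) the notations of Section~\ref{sec:pairs} apply, and we can state the other two conditions.
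\begin{itemize}
\item[(C3)] There is an integer $\nu$ with $1\leq\nu\leq n^2$ such that, for each $i\in I$, the vector $\nu v_i$ is integral and $X\cdot u\approx X\cdot u'$ for every $\nu v_i$-pair $(u,u')$.
\item[(C4)] Each $(q,q')\in\PP^+\cap T^2$ with $q\approx q'$ is separated by $\alpha$ or $-\alpha$, for some equation $\alpha$ returned by some $\Eq(t,\PP^+,h)$ with $t\in\PP^+$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
A cyclic set $X$ is definable if and only if every live component satisfies (C1)--(C4). In this case $X$ is a boolean combination of inequalities $\alpha(x)\leq c$ with $\|\alpha\|_1\leq h$, and of congruences modulo $\lcm(1,\dots,2\rho)$.
\end{theorem}
\begin{proof}
Let $X$ be definable. Proposition~\ref{prop:tracks} and Lemma~\ref{lem:C12} give (C1) and (C2). By Propositions~\ref{prop:tracker} and~\ref{prop:periods}, the index $\nu=[\Z^I:\pi(M)]$ is at most $n^2$. We have $\nu v_i\in M$, so (C3) follows from Lemma~\ref{lem:M}. Condition (C4) is Proposition~\ref{prop:separation}.

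Conversely, assume the four conditions. By (C3) and Lemma~\ref{lem:M}, the group $\Lambda/M$ of each live component is finite. Let $L$ be any common multiple of the exponents of these groups. Let $\mathcal B$ be the boolean algebra generated by the residue classes modulo $L$ and the inequalities $\alpha(x)\leq c$ with $\|\alpha\|_1\leq h$. We prove that $X\in\mathcal B$. The last assertion then follows from Proposition~\ref{prop:periods}.

For a component $T$, let $Z_T=\{x;\ \lambda(x)\in T\}$. This set is empty unless $T$ is live. If $T$ is live, tracking and Lemma~\ref{lem:Aq}(b) give $A_\Z=\{x;\ \lambda(x)\in G\}$. So $Z_T$ is obtained from $A_\Z\in\mathcal B$ by removing the sets $Z_{T'}$ of the other components that can reach $T$. By induction on the order of the components, $Z_T\in\mathcal B$.

Fix a live $T$, a coset of $M$ in $A_\Z$ and a sign $\sigma$. Let $E$ be the set of vectors of $Z_T$ with this coset and this sign. Since $L\Lambda\subseteq M$, we have $E\in\mathcal B$. Finitely many such sets cover $\Z^m$, so it is enough to show that $X\cap E\in\mathcal B$.

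The nonempty sets $E_q=\{x\in E;\ \lambda(x)=q\}$ partition $E$. Such a set lies inside $X$ if $\sigma\in q$, and outside $X$ otherwise. Consider two of them, with $\sigma\in q$ and $\sigma\notin q'$. Let $x\in E_q$ and $x'\in E_{q'}$. For large $k$, the words $\pre{x}{k!}$ and $\pre{x'}{k!}$ form an $(x'-x)$-pair leading to $(q,q')$. Hence $q\approx q'$ by Lemma~\ref{lem:M}, and $\sigma\in D(q,q')$.

Condition (C4) gives a form $\alpha$ that depends only on $(q,q')$ and satisfies $\alpha(x)<\alpha(x')$ for all such $x,x'$. So some half-space $H_{q,q'}\in\mathcal B$ contains $E_q$ and misses $E_{q'}$. Therefore $X\cap E=E\cap\bigcup_q\bigcap_{q'}H_{q,q'}$ belongs to $\mathcal B$.
\end{proof}

\begin{example}
Take $r=2$ and $m=1$. The powers of two fail (C2). The natural numbers with an even digit sum fail (C3). The set consisting of $1$ and of the numbers with leading digits $10$ fails only (C4).
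\end{example}

\section{A nondeterministic logarithmic space algorithm}

\begin{proposition}\label{prop:nl}
Definability is in $\NL$ for deterministic automata.
\end{proposition}
\begin{proof}
We check the criterion with $n=N$ for every cyclic residual $X$ of the input set, using Section~\ref{sec:nl}.

A residual is named by a state reached by a word of $\Sigma^*$. Two such states name the same residual exactly when they accept the same language, which is an $\NL$ predicate. To quantify over a word, or over two words of equal length, we guess digits and run a fixed number of copies of the automaton, with a counter modulo $m$. This handles reachability, cyclicity, liveness and membership in $G$.

Three kinds of conditions on $\delta=[u']-[u]$ can be checked while $u$ and $u'$ are guessed.
\begin{itemize}
\item The vector $\delta$ vanishes on a set of coordinates given by an $\NL$ predicate. This is equality of the corresponding digits and needs no carry.
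\item One coordinate of $\delta$ is nonzero, or equals a given polynomially bounded integer.
\item The number $\alpha(\delta)$ has a given sign, where $\|\alpha\|_1$ is polynomially bounded and the coefficients of $\alpha$ are given by an $\NL$ predicate. After $k$ letters we keep the quotient of the current value by $r^k$, and a bit telling whether the remainder is zero. The quotient and the partial sums within a letter are $O(r\|\alpha\|_1)$.
\end{itemize}
It follows that the success of $\Eq$, membership in $I$, and the value of each coefficient of $v_i$ and $\alpha_j$ are $\NL$ predicates. The vectors and forms are never stored. Condition (C1) says that $\Eq$ succeeds and that no $\delta\in\Delta(X,G)$ has $\alpha_j(\delta)\neq0$ for some $j$.

For (C2), call a state \emph{good at level $j$} if it is reached from $X$ by a word of $\Sigma^*$ followed by $j$ digits, and if some $m-j$ further digits lead into $G$. Then $b_j$ is the least number of digits that lead from a state good at level $j-1$ to a state good at level $j$. The equality in (C2) is checked by comparing the exponents of each prime up to $r$.

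Assume now that (C1) and (C2) hold. A pair $(q,q')$ is in $\PP$ if and only if, for some word $z$, the residuals $q\cdot z$ and $q'\cdot z$ are in $G$ and have a common loop. One direction is Lemma~\ref{lem:Aq}(a). For the other, read an integer point of $A_q$ from both residuals until a pair repeats.

For $q\in G$, a sign $\sigma$ lies in $A_q$ if and only if $(q,q\cdot s_\sigma)\in\PP$. So $t\in\PP^+$ if and only if $t\in\PP$ and $t$ reaches a pair $(q,q')$ for which some $\sigma$ satisfies $(q,q\cdot s_\sigma)\in\PP$ and $\sigma\in q\triangle q'$. The digits of $s_\sigma$ are guessed once and fed to three copies of the automaton. The relation $q\approx q'$ says that $(q,q')\in\PP$ and that every pair of $\PP$ reachable from it can reach $\PP\setminus\PP^+$.

In (C3), two words of equal length form a $\nu v_i$-pair if and only if they lead to a pair of $\PP$, the vector $\delta$ vanishes on $I\setminus\{i\}$, and $\delta[i]=\nu$. This follows from \eqref{eq:same} and the injectivity of $\pi$. Thus a single carry suffices, however many nonzero coordinates $v_i$ has. Finally, (C4) uses $\Eq$ on pairs and a sign test. The nesting depth of all these predicates is a constant.
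\end{proof}

\chapter{Synthesizing Formulas}

We show that membership in a definable set depends on little information about a vector. The formulas will replace the vector by a small one with the same information, and run the automaton on it.

\section{Similar vectors}

Call $x,y\in\Z^m$ \emph{$(K,P)$-similar} if $x\equiv y\pmod P$, and if $\beta(x,1)$ and $\beta(y,1)$ have the same sign for every form $\beta$ on $\Q^{m+1}$ with $\|\beta\|_1\leq K$.

\begin{proposition}\label{prop:shape}
Let $X$ be definable, not necessarily cyclic. Put $h=n^2+1$ and $P=r^\rho\lcm(1,\dots,2\rho)$, and let $K\geq3hr^\rho$. Then $X$ is a union of $(K,P)$-similarity classes.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the vector space of functions on $\Z^m$ whose value at $y$ depends only on $y$ modulo $\lcm(1,\dots,2\rho)$ and on the signs of $\alpha(y)-c$, for forms with $\|\alpha\|_1\leq h$ and integers $|c|\leq h$.

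Theorem~\ref{thm:criterion} describes each cyclic residual of $X$. The residual of an inequality $\alpha(x)\leq c$ by $z$ is $\alpha(y)\leq\lfloor(c-\alpha([z]))/r^{|z|}\rfloor$. For long $z$ the right side lies in $[-h-1,h]$. Every long path meets a cyclic residual within $n$ steps. Hence $1_{X\cdot u}\in\mathcal S$ for all sufficiently long $u$.

Let $E_k$ be the span of the functions $1_{X\cdot u}$ with $|u|\geq k$. These spaces decrease, and $E_{k+1}$ is spanned by the functions $\varphi\circ\gamma_d$ with $\varphi\in E_k$ and $d\in\Sigma$. So the sequence is constant as soon as two consecutive terms agree. As $\dim E_0\leq\rho$, we obtain $E_\rho\subseteq\mathcal S$.

Write $x=r^\rho y+[u]$ with $|u|=\rho$. The residue of $x$ modulo $P$ determines $u$ and the required residue of $y$. The sign of $\alpha(y)-c$ is that of $\alpha(x)-r^\rho c-\alpha([u])$. This is the value at $(x,1)$ of a form of norm at most $3hr^\rho$.
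\end{proof}

We also need the following bound on small solutions, a consequence of \cite[Theorem 17.1]{Sch}. Consider a system of linear inequalities in $k$ unknowns, whose coefficients and constants are integers of absolute value at most $R$. If it has an integer solution, it has one whose entries have absolute value at most
\begin{equation}\label{eq:small}
(k+1)\bigl((k+1)R\bigr)^{k+1}.
\end{equation}

\section{Unambiguous automata}

Similarity quantifies over all small forms. The decomposition of Frank and Tardos \cite{FT} gives it an existential witness.

Let $K\geq2$. A \emph{certificate} is a sequence $(a_i,c_i)_{1\leq i\leq m+1}$ with $a_i\in\{1,\dots,K^{m+1}\}$, $c_i\in\Z^{m+1}$ and $\|c_i\|_\infty\leq K^{m+1}$. It \emph{fits} $x\in\Z^m$ if there are integers $\mu_i$ and integer vectors $x_i$ such that
\begin{equation}\label{eq:fit}
x_0=(x,1),\quad x_i=a_ix_{i-1}-\mu_ic_i,\quad K\|x_i\|_\infty<\mu_i,\quad x_{m+1}=0,
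\end{equation}
where $1\leq i\leq m+1$.

\begin{lemma}\label{lem:cert}
Every vector is fitted by some certificate. If one certificate fits $x$ and $y$, and $x\equiv y\pmod P$, then $x$ and $y$ are $(K,P)$-similar.
\end{lemma}
\begin{proof}
If $x_{i-1}=0$, take $a_i=\mu_i=1$ and $c_i=0$. Otherwise let $\mu_i=\|x_{i-1}\|_\infty$. Dirichlet's theorem gives $a_i,c_i$ within the stated bounds such that $\|a_ix_{i-1}/\mu_i-c_i\|_\infty<1/K$. A coordinate of $x_{i-1}$ equal to $0$ or $\pm\mu_i$ becomes $0$ in $x_i$. So the support shrinks, and $x_{m+1}=0$.

Let $\|\beta\|_1\leq K$. We have $a_i\beta(x_{i-1})=\mu_i\beta(c_i)+\beta(x_i)$ and $|\beta(x_i)|<\mu_i$. Hence $\beta(x,1)$ has the sign of the first nonzero $\beta(c_i)$, and is zero if there is none. This depends only on the certificate.
\end{proof}

\begin{proposition}\label{prop:ufa}
From an unambiguous automaton representing $X$, one can compute in deterministic logarithmic space an existential formula that defines $X$ if $X$ is definable.
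\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:shape} with $n=2^N$, $\rho=N$ and $K=2^{N^2+2N+3}$. Both $\log K$ and $\log P$ are polynomial in $N$.

Fix $x$ and a certificate that fits it. The conditions that this certificate fits $y$ and that $y\equiv x\pmod P$ form a linear system in $O(m^2)$ unknowns. After $x$ is reduced modulo $P$, its coefficients and constants are at most $\max(P,K^{m+1})$ in absolute value. It has a solution with $y=x$. By \eqref{eq:small} it has one with $\|y\|_\infty<r^\ell$, where $\ell$ is a fixed polynomial in $N$.

The formula states that there are a certificate and a vector $y$ such that:
\begin{itemize}
\item the certificate fits $x$ and $y$;
\item $x\equiv y\pmod{r^Nk}$ for $k=1,\dots,2N$, which means $x\equiv y\pmod P$;
\item the automaton accepts an encoding $u\Diamond s_\sigma$ of $y$ with $|u|=\ell$.
\end{itemize}
It defines $X$ by Proposition~\ref{prop:shape} and Lemma~\ref{lem:cert}.

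Each product in \eqref{eq:fit} has one factor with polynomially many bits. We quantify its sign and its bits existentially and apply Horner's rule; each step is a disjunction of two linear cases. Powers of $2$ and $r$ are handled by chains of equations. For the last item we use one variable for each digit and each state of the run. Apart from copies of the transition table, all these constraints are generated by counters that are polynomial in $N$. So they can be written in logarithmic space.
\end{proof}

\section{Nondeterministic automata}

\begin{proposition}\label{prop:nfa}
From a nondeterministic automaton representing $X$, one can compute in polynomial time a formula that defines $X$ if $X$ is definable.
\end{proposition}
\begin{proof}
We use the device of \cite{FR}: a conjunction $\bigwedge_i\psi(\mathbf t_i)$ can be written with a single copy of $\psi$, as $\forall\mathbf t\,((\bigvee_i\mathbf t=\mathbf t_i)\to\psi(\mathbf t))$. As in \cite{FR}, this gives formulas $\mathrm{Mul}_k(a,b,c)$, computable in time polynomial in $k$, which say that $0\leq a<2^{2^k}$ and $c=ab$. Indeed, the integers $0\leq a<2^{2^{k+1}}$ are exactly the numbers $a_1a_2+a_3+a_4$ with $0\leq a_i<2^{2^k}$. No bound is imposed on $b$. Repeated squaring then defines $r^{2^j}$ by a formula of size polynomial in $j$ and $N$.

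Apply Proposition~\ref{prop:shape} with $n=\rho=2^N$ and $K=2^{2^k}-1$, for a suitable $k=O(N)$. Similarity has a formula of polynomial size. It quantifies universally over the coefficients of $\beta$, and over the integers $1\leq a\leq2\rho$ in the congruences modulo $r^\rho a$. Every product has a factor of at most doubly exponential size.

Write the vectors of a similarity class as $y_0+Pz$ with $y_0\in[0,P)^m$. The class is then given by a linear system in $z$ whose entries have $2^{O(N)}$ bits. By \eqref{eq:small} it contains a vector $y$ with $\|y\|_\infty<r^{2^\ell}$, for some $\ell=O(N)$ independent of the class.

Number the states. Let $\mathrm{Run}_j(q,q',z)$ say that $z=[u]$ for a word $u$ of length $2^j$ that labels a path from $q$ to $q'$. The case $j=0$ is written from the transition table. The formula $\mathrm{Run}_{j+1}(q,q',z)$ is
\[
\exists q'',z_0,z_1\ \bigl(z=z_0+r^{2^j}z_1\wedge\mathrm{Run}_j(q,q'',z_0)\wedge\mathrm{Run}_j(q'',q',z_1)\bigr),
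\]
written with a single copy of $\mathrm{Run}_j$.

The required formula says that $x$ is similar to some $z+r^{2^\ell}\sigma$, where $\sigma\in\{0,-1\}^m$ and $\mathrm{Run}_\ell(q,q',z)$ holds for an initial state $q$ and a state $q'$ accepting $\Diamond s_\sigma$.
\end{proof}

\chapter{The Exact Complexity}

It remains to prove the lower bounds. In both propositions $r=2$ and $m=1$.

\begin{proposition}\label{prop:hard}
Definability is $\NL$-hard for deterministic automata and $\PSPACE$-hard for nondeterministic automata.
\end{proposition}
\begin{proof}
Let $\tau$ be the morphism $0\mapsto00$, $1\mapsto01$. For $U\subseteq\{0,1\}^*$, let $X_U$ be the set whose encodings form the language $\tau(U)\,1\,0^*1\,0^*\Diamond0$. If $U$ is empty then so is $X_U$. If $u\in U$, then $X_U\cdot\tau(u)1$ is the set of powers of two. So $X_U$ is definable if and only if $U$ is empty.

A deterministic automaton for $U$ gives one for $X_U$ in logarithmic space, and emptiness is $\NL$-hard. A nondeterministic automaton for $U$ gives one for $X_U\cup(\Z\setminus X_{\{0,1\}^*})$. This set is the complement of $X_{\{0,1\}^*\setminus U}$, so it is definable exactly when $U=\{0,1\}^*$. Universality is $\PSPACE$-hard \cite{MSt}.
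\end{proof}

\begin{proposition}\label{prop:noexist}
There are definable sets $X_k\subseteq\Z$, represented by nondeterministic automata of size polynomial in $k$, whose existential definitions all have length $2^{\Omega(k)}$, even with constants written in binary.
\end{proposition}
\begin{proof}
Let $w_k$ be the concatenation of the $k$-bit expansions of $0,1,\dots,2^k-1$. An automaton of polynomial size accepts all the other binary words by guessing an error in this enumeration. Put $c=[w_k1]$, so that $c\geq2^{2^k}$. Then $X_k=\Z\setminus\{c\}$ has an automaton of polynomial size: it accepts $u\Diamond s$ when $s=1$, or $u\in0^*$, or $u\in u'10^*$ with $u'\neq w_k$.

An existential formula of length $l$ with one free variable defines a finite union of sets $a+\sum_i\Nat b_i$ with $|a|,|b_i|\leq R=2^{l^{O(1)}}$. This follows from the exponential bound on minimal solutions of linear Diophantine systems \cite{Pot}, applied to each term of a disjunctive normal form.

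If the formula defines $X_k$, one of these sets $E$ contains infinitely many of the numbers $c+jR!$ with $j\geq1$. So $E$ has a generator $b>0$. Moreover $c\in a+d\Z$, where $d$ is the gcd of the generators, since $d$ divides $R!$. Each class modulo $b$ inside $a+d\Z$ is reached from $a$ by adding fewer than $b$ generators. Hence $E$ contains every element of $a+d\Z$ from $R+R^2$ on. As $c\notin E$, we get $2^{2^k}<R+R^2$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $X\subseteq\Z^m$ be represented by an automaton in base $r$, with $r$ and $m$ part of the input.
\begin{enumerate}
\item Deciding whether $X$ is Presburger-definable is $\NL$-complete for deterministic automata and $\PSPACE$-complete for nondeterministic automata.
\item From a deterministic or unambiguous automaton, one can compute in deterministic logarithmic space an existential Presburger formula that defines $X$ whenever $X$ is definable.
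\item From a nondeterministic automaton, one can compute in polynomial time a Presburger formula that defines $X$ whenever $X$ is definable. In this case an existential formula of polynomial size need not exist.
\end{enumerate}
\end{theorem}
\begin{proof}
Only membership in $\PSPACE$ is left. The subset automaton has exponential size, and each of its transitions is computable in polynomial space. Running the algorithm of Proposition~\ref{prop:nl} on it takes nondeterministic polynomial space, so Savitch's theorem applies. The other assertions are Propositions~\ref{prop:nl}, \ref{prop:ufa}, \ref{prop:nfa}, \ref{prop:hard} and~\ref{prop:noexist}.
\end{proof}

\end{document}
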